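\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newcommand{\prob}{\mathbf{P}}
\newcommand{\esp}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{hyps}[prop]{Assumptions}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[Estimating the density of inter-jumping times: an elementary proof]
{An elementary proof of uniform consistency for the estimation of inter-jumping time densities of piecewise-deterministic Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aza\"{\i}s, Dufour and G\'egout-Petit estimated the conditional density of the inter-jumping times of a piecewise-deterministic Markov process from a single trajectory, and proved that their estimator is uniformly consistent. We give a short proof of this theorem, for the same estimator and under fewer assumptions. The numbers at risk which appear in the estimator nearly cancel, and what remains is an ordinary kernel estimator, which Chebyshev's inequality is enough to control. Neither ergodic theory nor continuous-time martingales are needed, and the bandwidth is explicit.
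\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give an elementary and self-contained proof of the main theorem of Aza\"{\i}s, Dufour and G\'egout-Petit \cite[Theorem 2.7]{ADG}. That theorem asserts the uniform consistency of an estimator of the conditional density $f$ of the time between two jumps of a piecewise-deterministic Markov process (PDMP).

A PDMP, in the sense of Davis \cite{Dav}, follows a flow until a random clock rings or the boundary of the state space is reached, and then restarts from a random point. The data are the successive restarting points $Z_i$ and the durations $S_{i+1}$ of the pieces of path issued from them. The estimator of \cite{ADG} takes the pieces which start in a small set $A$, and sorts them according to the set $B_k$ in which the next piece starts. In each class, it multiplies a smoothed Nelson--Aalen estimator \cite{Aal,Ram} by an empirical survival probability. The products are then added up.

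In \cite{ADG}, the two factors are studied separately. This is delicate because $Z_{i+1}$ carries information on $S_{i+1}$. The authors construct the jump rate of $S_{i+1}$ given $(Z_i,Z_{i+1})$ and show that it is Lipschitz, prove a conditional independence property, establish the Harris recurrence of three Markov chains, and apply Lenglart's inequality and a Glivenko--Cantelli argument. Several steps are taken from their earlier article \cite{ADG13}.

We know of no other proof. The recent review of Aza\"{\i}s and Denis \cite{AD} presents the result through the same method, and the other works on the subject deal with different estimators. Aza\"{\i}s and Muller-Gueudin \cite{AM} obtain the pointwise consistency and the asymptotic normality of a recursive kernel estimator of $f$ in $\mathbf{R}^d$, using vector martingales under ergodicity and mixing conditions. Aza\"{\i}s and Genadot \cite{AG} treat finitely many post-jump locations and build on \cite{ADG}. Krell \cite{Kr} and Krell and Schmisser \cite{KS} estimate the jump rate in dimension one.

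Our approach is to keep the two factors together. The first one divides by a number at risk, and the second one multiplies by almost the same number. Up to an error of the order of the bandwidth, the sum over $k$ is therefore the usual kernel estimator computed from the durations $S_{i+1}$ such that $Z_i\in A$. We compare it with the \emph{random} average of the densities $f(Z_i,\cdot)$ over these indices. This average does not have to converge, since each of its terms is already close to $f(x,\cdot)$ for every $x\in A$. Thus no invariant measure is involved, and the only probabilistic tool is a bound on the variance of a sum of centered indicators. As by-products, any deterministic bandwidth such that $\beta_n\to0$ and $n\beta_n^2\to\infty$ is admissible, and the sets $B_k$ need not be small.

The ingredients are classical. For independent data, the smoothed hazard estimator and the quotient of a kernel density estimator by the empirical survival function go back to Watson and Leadbetter \cite{WL}, and were compared by Rice and Rosenblatt \cite{RR}. Our cancellation is a form of that comparison. Centering by conditional expectations is standard for Markov chains, and martingale methods of this kind are applied to PDMP's in \cite{AM}. The link between kernel estimators and fine histograms is familiar from Scott \cite{Sco}, and the condition on the bandwidth is that of Parzen \cite{Par}. Lemma \ref{lem:risk} exploits the lower bound from which Doeblin's condition is derived in \cite{ADG}. Our contribution is to observe that these devices suffice.

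Section \ref{sec:problem} describes the model and the estimator, and deduces the theorem from a finite-sample bound. Section \ref{sec:prelim} contains the two probability estimates that we need. The bound follows in Section \ref{sec:proofs} by a deterministic computation. The example of Section \ref{sec:example} and Appendix \ref{app} are not part of the proof: they only serve to compare our wording of the theorem with that of \cite{ADG}.

\section{Problem formulation}\label{sec:problem}

The model, the estimator and most of the notation come from \cite{ADG}.

\subsection{Definition of the process}

Let $E$ be an open subset of a separable metric space $(\mathcal{E},d)$. We consider a PDMP on $E$ with flow $\Phi$, jump rate $\lambda$ and transition kernel $Q$. Let $t^\star(x)>0$ be the time at which the flow started from $x\in E$ reaches $\partial E$, and let $t^\star(A)=\inf_{x\in A}t^\star(x)$ for $A\subset E$. We set
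$$G(x,t)=\exp\Big(-\int_0^t\lambda(\Phi(x,u))\,\ud u\Big),\qquad f(x,t)=\lambda(\Phi(x,t))\,G(x,t),$$
and $\overline{Q}(x,t,\cdot)=Q(\Phi(x,t),\cdot)$, which is a probability measure on $E$.

Only the post-jump locations $Z_i$ and the inter-jumping times $S_i$ matter here. Write $\mathcal{F}_i=\sigma(Z_0,S_1,Z_1,\dots,S_i,Z_i)$. Under $\prob_\xi$, one has $Z_0=\xi$ and
\begin{align}
\prob_\xi(S_{i+1}>t\mid\mathcal{F}_i)&=G(Z_i,t)\,\ind_{\{t<t^\star(Z_i)\}},\label{eq:S}\\
\prob_\xi(Z_{i+1}\in B\mid\mathcal{F}_i,S_{i+1})&=\overline{Q}(Z_i,S_{i+1},B).\label{eq:Z}
\end{align}
Given $\mathcal{F}_i$, the law of $S_{i+1}$ thus has the density $f(Z_i,\cdot)$ on $[0,t^\star(Z_i)[$. Its remaining mass sits at $t^\star(Z_i)$ and corresponds to a forced jump.

\subsection{Assumptions}

The conditions below are in force throughout. They follow from Assumptions 2.1 a), c) and 2.2 a), b), c), e) of \cite{ADG}.

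\begin{hyps}[Transition kernel]\label{hyps1}
There are a constant $m>0$ and a measure $\mu$ on $E$ such that:
\begin{enumerate}[a)]
\item $\mu(B)>0$ for every Borel set $B$ with non-empty interior;
\item $\overline{Q}(x,t,B)\geq m\mu(B)$ for all $x\in E$, $t\geq0$ and Borel sets $B$.
\end{enumerate}
\end{hyps}

\begin{hyps}[Regularity]\label{hyps2}
There are a constant $[f]_{Lip}>0$ and a locally integrable function $M$ such that, for all $x,y\in E$ and $t\geq0$:
\begin{enumerate}[a)]
\item $f(x,\cdot)$ is continuous and $|f(x,t)-f(y,t)|\leq[f]_{Lip}\,d(x,y)$;
\item $\lambda(\Phi(x,t))\leq M(t)$ and $t^\star(x)<\infty$.
\end{enumerate}
\end{hyps}

\subsection{Main results}

Fix disjoint Borel subsets $B_1,\dots,B_p$ of $E$, with non-empty interiors, such that $\sum_k\overline{Q}(x,t,B_k)=1$ for all $x$ and $t$. Discarding a null set, we may suppose that each $Z_{i+1}$ lies in exactly one of them. All the families of \cite[Assumptions 2.1 d)]{ADG} are allowed, and so is the choice $p=1$, $B_1=E$. Fix also a continuous function $K:\mathbf{R}\to\mathbf{R}$ which vanishes outside $[-1,1]$ and has integral $1$.

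For a Borel set $A\subset E$ and $n\geq1$, let
$$I=\{0\leq i<n:Z_i\in A\},\qquad I_k=\{i\in I:Z_{i+1}\in B_k\},$$
and let $Y_k(u)=\#\{i\in I_k:S_{i+1}\geq u\}$ be the number at risk in class $k$ at time $u$. For a bandwidth $b>0$ and $0\leq s\leq t<t^\star(A)$, the estimator of \cite{ADG} is
\begin{equation}\label{eq:est}
\widehat{f}_{n,b,t}(A,s)=\sum_{k=1}^p\Bigg[\frac1b\sum_{i\in I_k}K\Big(\frac{s-S_{i+1}}{b}\Big)\frac{\ind_{\{S_{i+1}\leq t\}}}{Y_k(S_{i+1})}\Bigg]\frac{\#\{j\in I_k:S_{j+1}>s\}}{\#I},
\end{equation}
taken to be $0$ if $I$ is empty. The two factors in the $k$-th term are denoted there by $\widehat{\widetilde{l}}_{n,b,t}(A,B_k,s)$ and $\widehat{p}_n(A,B_k,s)$.

We first bound the error on a single set $A$.

\begin{prop}\label{prop:main}
Let $A\subset E$ be a bounded Borel set with $\mu(A)>0$ and $t^\star(A)>0$, and let $x_0\in A$. Denote by $\omega_K$ the modulus of continuity of $K$, and by $\omega_A$ that of $f(x_0,\cdot)$ on $[0,t^\star(A)]$. There is a constant $C_A$ with the following property. For any $\xi\in E$, $n\geq2$, $b>0$ and $0<\theta\leq1$, outside an event of $\prob_\xi$-probability at most
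$$\frac{C_A}{n}+\frac{1}{\theta^4nb^2},$$
one has, simultaneously for all $x\in A$, $t<t^\star(A)$ and $b\leq s\leq t-b$,
$$\big|\widehat{f}_{n,b,t}(A,s)-f(x,s)\big|\leq2\|K\|_1[f]_{Lip}\diam A+C_A\big(b+\omega_A(b)+\theta+\omega_K(\theta)\big).$$
\end{prop}

\begin{proof}
See Section \ref{sec:proofs}.
\end{proof}

Let $\mathcal{K}$ be a compact subset of $E$. By \emph{cells of size $\delta$} for $\mathcal{K}$, we mean finitely many disjoint Borel sets $A_l\subset E$ which cover $\mathcal{K}$, have non-empty interiors, and have diameters at most $\delta$. The consistency theorem reads as follows.

\begin{theo}\label{theo:main}
Let $\mathcal{K}\subset E$ be compact, $\epsilon,\eta>0$ and $0<\delta\leq\eta/(4\|K\|_1[f]_{Lip})$. Let $(\beta_n)$ be positive numbers such that $\beta_n\to0$ and $n\beta_n^2\to\infty$, for instance $\beta_n=n^{-1/3}$.
\begin{enumerate}[a)]
\item There exist cells of size $\delta$ for $\mathcal{K}$. If $\mathcal{K}$ is the closure of its interior, they can be chosen to form a partition of $\mathcal{K}$.
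\item For any such cells $(A_l)$, there is an integer $N$ such that, for all $\xi\in E$, $n\geq N$ and $0<t<\min_lt^\star(A_l)$,
$$\prob_\xi\Bigg(\sup_{x\in\mathcal{K}}\ \sup_{\beta_n\leq s\leq t-\beta_n}\Big|\sum_l\widehat{f}_{n,\beta_n,t}(A_l,s)\ind_{\{x\in A_l\}}-f(x,s)\Big|>\eta\Bigg)<\epsilon.$$
\end{enumerate}
In particular, for any $0<r_1<r_2<t$, the same bound holds for the supremum over $r_1\leq s\leq r_2$, as soon as $n\geq N$ and $\beta_n\leq\min(r_1,t-r_2)$.
\end{theo}

\begin{proof}
a) By compactness, $\mathcal{K}$ contains a finite maximal family $(x_l)$ of points at mutual distances at least $\delta/2$. Assign each point of $E$ at distance less than $\delta/2$ from this family to the nearest $x_l$, with the smallest index in case of a tie. Let $A_l$ be the set of points assigned to $x_l$. These sets cover $\mathcal{K}$ by maximality, and $A_l$ contains the open ball of $E$ with center $x_l$ and radius $\delta/4$. If $\mathcal{K}$ is the closure of its interior, this ball meets the interior of $\mathcal{K}$, and $A_l$ may be replaced by $A_l\cap\mathcal{K}$.

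b) We may suppose that $\min_lt^\star(A_l)>0$. Apply Proposition \ref{prop:main} to each $A_l$, with $b=\beta_n$. The first term of the error is at most $\eta/2$. Fix $\theta$ so small that $C_{A_l}(\theta+\omega_K(\theta))\leq\eta/4$ for all $l$. Then choose $N$ such that, for $n\geq N$,
$$\max_lC_{A_l}\big(\beta_n+\omega_{A_l}(\beta_n)\big)\leq\frac\eta4\qquad\text{and}\qquad\sum_l\Big(\frac{C_{A_l}}{n}+\frac{1}{\theta^4n\beta_n^2}\Big)<\epsilon.$$
A union bound over $l$ ends the proof.
\end{proof}

\begin{rem}\label{rem:reading}
This is Theorem 2.7 of \cite{ADG}, with $\beta_n(A_l,B_k)=\beta_n$ for all $l$, $k$ and $t$. Besides the misprint $\widehat{f}_n(A_l,t)$ for $\widehat{f}_n(A_l,s)$, two points of the statement printed there must be read in the light of its proof. Section \ref{sec:example} shows that both fail if taken literally.
\begin{enumerate}[a)]
\item The integer $N$ is announced before $t$, $r_1$ and $r_2$, whereas the proof fixes these three numbers before letting $n\to\infty$. In Theorem \ref{theo:main}, the dependence on them is reduced to the condition $\beta_n\leq\min(r_1,t-r_2)$.
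\item The $A_l$ are said to partition $\mathcal{K}$, whereas the proof needs them to be small and to have non-empty interiors. Arbitrarily fine partitions of this kind exist only if $\mathcal{K}$ is the closure of its interior, and in that case we obtain a partition too. For the other compact sets, the cells extend slightly beyond $\mathcal{K}$ and their traces partition $\mathcal{K}$. Under the assumptions of \cite{ADG}, every $t<t^\star(\mathcal{K})$ can still be reached (see Appendix \ref{app}).
\end{enumerate}
\end{rem}

\section{Preliminary discussion}\label{sec:prelim}

In this section and the next one, $A$, $x_0$, $\xi$, $n$, $b$ and $\theta$ are as in Proposition \ref{prop:main}. We write $\tau=t^\star(A)$ and $\prob=\prob_\xi$.

Both lemmas below come from one inequality. If $(\mathcal{H}_i)$ is a filtration and $D_i\in\mathcal{H}_{i+1}$ are finitely many events, then
\begin{equation}\label{eq:var}
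\esp\Big[\Big(\sum_i\big(\ind_{D_i}-\prob(D_i\mid\mathcal{H}_i)\big)\Big)^2\Big]\leq\sum_i\prob(D_i).
\end{equation}
Indeed, the terms on the left are orthogonal and, with $\pi_i=\prob(D_i\mid\mathcal{H}_i)$, the $i$-th one has second moment $\esp[\pi_i(1-\pi_i)]\leq\prob(D_i)$.

\subsection{Numbers at risk}

Define $c>0$ by
$$6c=m^2\,\mu(A)\,\min_k\mu(B_k)\,\exp\Big(-\int_0^\tau M(u)\,\ud u\Big).$$

\begin{lem}\label{lem:risk}
Outside an event of probability at most $p/(c^2n)$,
\begin{equation}\label{eq:risk}
Y_k(\tau)\geq cn\quad\text{for all }1\leq k\leq p.
\end{equation}
\end{lem}

\begin{proof}
Fix $k$. Then $Y_k(\tau)=\sum_{i<n}\ind_{D_i}$, where $D_i=\{Z_i\in A,\ S_{i+1}\geq\tau,\ Z_{i+1}\in B_k\}$. Let $i\geq1$. By \eqref{eq:S}, \eqref{eq:Z} and the assumptions, the three conditions which define $D_i$ have probabilities at least $m\mu(A)$, $\exp(-\int_0^\tau M)$ and $m\mu(B_k)$ respectively, given $\mathcal{F}_{i-1}$ and the preceding conditions. Hence $\prob(D_i\mid\mathcal{F}_{i-1})\geq6c$.

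Keep only the odd indices $i<n$, whose number is $\lfloor n/2\rfloor\geq n/3$. Their conditional probabilities add up to at least $2cn$. So $Y_k(\tau)<cn$ implies
$$\sum_{2j+1<n}\big(\ind_{D_{2j+1}}-\prob(D_{2j+1}\mid\mathcal{F}_{2j})\big)<-cn.$$
By \eqref{eq:var} with $\mathcal{H}_j=\mathcal{F}_{2j}$ and Chebyshev's inequality, this has probability at most $n/(cn)^2$. It remains to sum over $k$.
\end{proof}

\subsection{Histogram of the inter-jumping times}

Let $h=\theta b$. We call \emph{bins} the non-empty sets $[jh,(j+1)h[\,\cap\,[0,\tau[$, where $j$ is an integer. Define a random signed measure on $[0,\tau[$ by
$$\sigma(J)=\sum_{i\in I}\Big(\ind_{\{S_{i+1}\in J\}}-\int_Jf(Z_i,u)\,\ud u\Big).$$

\begin{lem}\label{lem:bins}
Outside an event of probability at most $1/(\theta^4nb^2)$,
\begin{equation}\label{eq:bins}
|\sigma(J)|\leq\theta nh\quad\text{for every bin }J.
\end{equation}
\end{lem}

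\begin{proof}
No forced jump occurs before time $\tau$ when one starts from $A$. By \eqref{eq:S}, $\sigma(J)$ is therefore the centered sum in \eqref{eq:var} for the events $\{Z_i\in A,\ S_{i+1}\in J\}$ and $\mathcal{H}_i=\mathcal{F}_i$. As the bins are disjoint,
$$\sum_J\esp\big[\sigma(J)^2\big]\leq\sum_{i<n}\sum_J\prob(S_{i+1}\in J)\leq n.$$
By Chebyshev's inequality, \eqref{eq:bins} fails with probability at most $n/(\theta nh)^2=1/(\theta^4nb^2)$.
\end{proof}

\section{Proof of the main bound}\label{sec:proofs}

We now prove Proposition \ref{prop:main}. By the two lemmas, we may assume \eqref{eq:risk} and \eqref{eq:bins}. In particular, $cn\leq\#I\leq n$. Fix $x\in A$, $t<\tau$ and $b\leq s\leq t-b$. The function $\varphi(u)=K((s-u)/b)$ vanishes outside the window $W=[s-b,s+b]\subset[0,t]$. We go from $\widehat{f}=\widehat{f}_{n,b,t}(A,s)$ to $f(x,s)$ through the two quantities
$$g=\frac{1}{b\,\#I}\sum_{i\in I}\varphi(S_{i+1}),\qquad\overline{g}=\frac{1}{b\,\#I}\sum_{i\in I}\int_W\varphi(u)f(Z_i,u)\,\ud u.$$

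Let $F=1+\sup_{A\times[0,\tau]}f$, which is finite by Assumptions \ref{hyps2} a). By \eqref{eq:bins}, a bin $J$ contains at most $Fnh$ of the times $S_{i+1}$, $i\in I$. The total variation of $\sigma$ on $J$ is thus at most $2Fnh$. Moreover, $W$ meets at most $2b/h+2\leq4/\theta$ bins, so that
\begin{equation}\label{eq:window}
\#\{i\in I:S_{i+1}\in W\}\leq4Fnb.
\end{equation}

\subsection{Cancellation of the numbers at risk}

Since $W\subset[0,t]$, the indicator in \eqref{eq:est} can be dropped. The sets $I_k$ partition $I$, whence
$$\widehat{f}=\frac{1}{b\,\#I}\sum_{i\in I}\varphi(S_{i+1})\,w_i,\qquad w_i=\frac{\#\{j\in I_k:S_{j+1}>s\}}{\#\{j\in I_k:S_{j+1}\geq S_{i+1}\}}\quad\text{for }i\in I_k.$$
Only the indices with $S_{i+1}\in W$ contribute. For such an index, the denominator of $w_i$ is at least $Y_k(\tau)\geq cn$. If $j$ is counted in just one of the numerator and the denominator, then $S_{j+1}$ lies between $s$ and $S_{i+1}$, and thus in $W$. So \eqref{eq:window} gives $|w_i-1|\leq4Fb/c$. Using \eqref{eq:window} once more, we get
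\begin{equation}\label{eq:step1}
|\widehat{f}-g|\leq\frac{4Fnb\,\|K\|_\infty}{bcn}\cdot\frac{4Fb}{c}=\frac{16F^2\|K\|_\infty}{c^2}\,b.
\end{equation}

\subsection{Fluctuations of the kernel estimator}

We have $g-\overline{g}=(b\,\#I)^{-1}\int\varphi\,\ud\sigma$. On a bin $J$, the function $\varphi$ differs by at most $\omega_K(\theta)$ from its value at the left endpoint. Hence
$$\Big|\int_J\varphi\,\ud\sigma\Big|\leq\|K\|_\infty\,\theta nh+\omega_K(\theta)\,2Fnh.$$
Sum over the at most $4/\theta$ bins which meet $W$, and divide by $b\,\#I\geq bcn$. Since $h=\theta b$,
\begin{equation}\label{eq:step2}
|g-\overline{g}|\leq\frac4c\big(\|K\|_\infty\,\theta+2F\,\omega_K(\theta)\big).
\end{equation}

\subsection{Approximation of $f$}

Let $i\in I$ and $u\in W$. Passing through $f(x_0,u)$ and $f(x_0,s)$, we find that $|f(Z_i,u)-f(x,s)|\leq2[f]_{Lip}\diam A+\omega_A(b)$. As $\int_W\varphi=b$ and $\int_W|\varphi|=b\|K\|_1$, it follows that
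\begin{equation}\label{eq:step3}
|\overline{g}-f(x,s)|\leq\|K\|_1\big(2[f]_{Lip}\diam A+\omega_A(b)\big).
\end{equation}
The constants $c$ and $F$ do not depend on $\xi$, $n$, $b$, $\theta$, $x$, $t$ or $s$. Adding \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} proves Proposition \ref{prop:main}, and with it Theorem \ref{theo:main}.\qed

\section{An example}\label{sec:example}

We justify here the two points of Remark \ref{rem:reading}. Take $E=\,]0,1[\,\subset\mathbf{R}$, $\Phi(x,t)=\min(x+t,1)$, $\lambda=1$, and let $Q(x,\cdot)$ be the uniform law on $E$. All the assumptions of \cite{ADG} hold, with $t^\star(x)=1-x$ and $f(x,s)=e^{-s}$. Let $\epsilon=\eta=1/2$, and note that $f(x,s)>\eta$ for $s\leq1/2$.

First, fix any $n$ and any cells. The probability that $S_1,\dots,S_n$ all exceed $t$ tends to $1$ as $t\to0$. On this event, every term of \eqref{eq:est} vanishes, even if the bandwidths are random and depend on $l$, $k$ and $t$. The error then exceeds $\eta$ on the whole of $[0,t]$. So no sample size is suitable for all $(t,r_1,r_2)$ at once.

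Second, let $\mathcal{K}=\{1/2\}$ and $\xi\neq1/2$. Almost surely, no $Z_i$ belongs to $\mathcal{K}$, and the estimator built on $\mathcal{K}$ is zero for every $n$. For a general compact set, the cells must therefore be allowed to extend beyond $\mathcal{K}$.

\appendix
\section{The range of times}\label{app}

If the cells partition $\mathcal{K}$, then $\min_lt^\star(A_l)=t^\star(\mathcal{K})$. We check that, under the full assumptions of \cite{ADG}, this number is positive for every compact $\mathcal{K}\subset E$, and that every $t<t^\star(\mathcal{K})$ is admissible in Theorem \ref{theo:main} when $\delta$ is small.

It is assumed there that $f>0$, that $\overline{Q}(x,t,\cdot)$ has a density $\widetilde{Q}(x,t,\cdot)$ with respect to $\mu$, and that $G(x,t^\star(x))\widetilde{Q}(x,t^\star(x),y)$ is Lipschitz in $(x,y)$. Since $\mu(E)\leq1/m$, integration in $y$ shows that $x\mapsto G(x,t^\star(x))$ is continuous. Moreover, $G(x,u)=1-\int_0^uf(x,v)\,\ud v$ is continuous in $x$ and strictly decreasing in $u$. Hence the sets
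$$U_u=\{x\in E:t^\star(x)>u\}=\{x\in E:G(x,t^\star(x))<G(x,u)\},\qquad u>0,$$
are open. They cover $\mathcal{K}$, so that $t^\star(\mathcal{K})>0$ by compactness. If $t<u<t^\star(\mathcal{K})$, then $U_u$ is a neighborhood of $\mathcal{K}$. For small $\delta$, it contains the cells built in the proof of Theorem \ref{theo:main}, and then $\min_lt^\star(A_l)\geq u>t$.

\begin{thebibliography}{10}

\bibitem{Aal}
{\sc Aalen, O.~O.}
\newblock Nonparametric inference for a family of counting processes.
\newblock {\em Ann. Statist. 6} (1978), 701--726.

\bibitem{AD}
{\sc Aza\"{\i}s, R., and Denis, S.}
\newblock Asymptotic analysis and practical evaluation of jump rate estimators in piecewise-deterministic Markov processes.
\newblock arXiv:2502.14621 (2025).

\bibitem{ADG13}
{\sc Aza\"{\i}s, R., Dufour, F., and G\'egout-Petit, A.}
\newblock Nonparametric estimation of the jump rate for non-homogeneous marked renewal processes.
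\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist. 49} (2013), 1204--1231.

\bibitem{ADG}
{\sc Aza\"{\i}s, R., Dufour, F., and G\'egout-Petit, A.}
\newblock Nonparametric estimation of the conditional distribution of the inter-jumping times for piecewise-deterministic Markov processes.
\newblock arXiv:1202.2212 (2012). Journal version in {\em Scand. J. Statist. 41} (2014). Statements and numbering are quoted from the arXiv version.

\bibitem{AG}
{\sc Aza\"{\i}s, R., and Genadot, A.}
\newblock A new characterization of the jump rate for piecewise-deterministic Markov processes with discrete transitions.
\newblock arXiv:1606.06130 (2016).

\bibitem{AM}
{\sc Aza\"{\i}s, R., and Muller-Gueudin, A.}
\newblock Optimal choice among a class of nonparametric estimators of the jump rate for piecewise-deterministic Markov processes.
\newblock {\em Electron. J. Stat. 10} (2016), 3648--3692.

\bibitem{Dav}
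{\sc Davis, M. H.~A.}
\newblock {\em Markov models and optimization}.
\newblock Chapman \& Hall, London, 1993.

\bibitem{Kr}
{\sc Krell, N.}
\newblock Statistical estimation of jump rates for a specific class of piecewise deterministic Markov processes.
\newblock arXiv:1406.2845 (2014).

\bibitem{KS}
{\sc Krell, N., and Schmisser, E.}
\newblock Nonparametric estimation of jump rates for a specific class of piecewise deterministic Markov processes.
\newblock arXiv:1901.10166 (2019).

\bibitem{Par}
{\sc Parzen, E.}
\newblock On estimation of a probability density function and mode.
\newblock {\em Ann. Math. Statist. 33} (1962), 1065--1076.

\bibitem{Ram}
{\sc Ramlau-Hansen, H.}
\newblock Smoothing counting process intensities by means of kernel functions.
\newblock {\em Ann. Statist. 11} (1983), 453--466.

\bibitem{RR}
{\sc Rice, J., and Rosenblatt, M.}
\newblock Estimation of the log survivor function and hazard function.
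\newblock {\em Sankhy\=a Ser. A 38} (1976), 60--78.

\bibitem{Sco}
{\sc Scott, D.~W.}
\newblock Averaged shifted histograms: effective nonparametric density estimators in several dimensions.
\newblock {\em Ann. Statist. 13} (1985), 1024--1040.

\bibitem{WL}
{\sc Watson, G.~S., and Leadbetter, M.~R.}
\newblock Hazard analysis I.
\newblock {\em Biometrika 51} (1964), 175--184.

\end{thebibliography}

\end{document}
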